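\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\cE}{\bm{\mathcal E}}
\newcommand{\cB}{\bm{\mathcal B}}
\newcommand{\cM}{\mathcal M}
\newcommand{\bn}{\mathbf n}
\newcommand{\ve}{\mathbf e}
\newcommand{\vb}{\mathbf b}

\begin{document}

\title{Photon-graviton Bell pairs from a confined electromagnetic wave\\ and the limits on their production rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It was recently proposed that a classical electromagnetic (EM) wave creates polarization-entangled photon-graviton pairs at a rate proportional to the distance it travels. In empty space the amplitude of this process vanishes. We show that the effect does exist for a wave confined by perfectly conducting, freely falling walls, and we determine how large it can be at lowest order in $G$. In a guide with equilateral triangular cross section, every pair is created in an exact Bell state, with no selection of frequency or direction, and the rate grows linearly with the length. In every convex cavity, whatever its size, the rate summed over all photon modes is at most $\frac83GU\Omega^2/c^5$, where $U$ and $\Omega$ are the energy and frequency of the wave. A half-wave resonator comes within a factor of 27 of this limit. A weaker bound holds for arbitrary shapes. We also solve the plane Fabry-Perot resonator at all angles and frequencies. For LIGO parameters the probability of one pair in six months is $10^{-23}$, rather than the proposed $10^{-7}$.
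\end{abstract}

\maketitle

\section{Introduction}

No experiment has yet decided whether the gravitational field is quantized. Gravitational waves are now observed routinely \cite{LIGO}, but classical general relativity accounts for all the signals, and even a click in a single-graviton detector could be explained classically \cite{Carney}. Attention has therefore turned to entanglement. The best known proposals look for it between two masses that interact gravitationally \cite{Bose,Marletto}.

Ferreri \cite{Ferreri} suggested entangling light with the gravitons themselves. In his scheme a classical EM wave acts as the pump of a down-conversion process whose products are one photon and one graviton, and the photon heralds its undetected partner. For a linearly polarized beam of power $\mathcal P$ and frequency $\Omega$ that crosses a distance $d$ of empty space, he obtained a polarization Bell state, created in a time $t$ with probability
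\begin{equation}
c_\psi=\frac{4(2\pi)^6}{3}\,\frac{G\mathcal Pd\,\Omega^2t}{c^6}.
\label{claim}
\end{equation}

Related processes have been studied at several levels. Classically, an excited cavity radiates gravitational waves \cite{Grishchuk}, and an incident gravitational wave transfers energy between cavity modes \cite{Pegoraro,Caves}. Coordinate-independent descriptions of the latter effect, including the walls, are available \cite{Ratzinger,Gue}. Mino \cite{Mino} noted that freely propagating photons do not emit gravitons, and used the quadrupole formula to estimate a probability of order $G\hbar\Omega^2/c^5$ per reflection. Quantum treatments cover interferometers coupled to low-frequency gravitons \cite{Pang} and stimulated exchange of gravitons with light \cite{Schutzhold}. The closest work to ours is that of Shojaei Arani, Lamine and Soda \cite{Arani}. They showed that photon-graviton three-wave mixing is forbidden in free space but allowed in a cavity, and studied the entanglement of one populated graviton mode with the modes of a rectangular box.

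The free-space selection rule contradicts Eq.~(\ref{claim}), and we trace the disagreement to a sign in the Hamiltonian. This leaves two questions which, to our knowledge, have not been answered. Can a classical wave create photon-graviton Bell states from the vacuum at a rate that grows with the length of the device? How large can the total rate be, when all photon and graviton modes are counted?

We answer the first question with a triangular waveguide, in which all pairs are Bell pairs. We answer the second, up to a numerical factor, for all convex cavities, and give a weaker bound for all other shapes. We also compute the rate between two plane mirrors, and conclude with the consequences for the detection of heralding photons.

\section{Theoretical model}

We set $\hbar=c=\varepsilon_0=1$, restoring $c$ in the main results. The EM field occupies an empty region $D$ with outward normal $\bm\nu$. We make three assumptions throughout: the walls are perfect conductors, they are heavy and respond as free masses at the graviton frequency, and only the lowest order in $G$ is kept.

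In the transverse-traceless (TT) gauge such walls stay at fixed coordinates. The whole interaction is then (Appendix~\ref{appA})
\begin{equation}
\hat H_{\rm I}=\frac12\int_D d^3x\;\hat h_{ij}\,\big(\hat E_i\hat E_j+\hat B_i\hat B_j\big).
\label{HI}
\end{equation}
The walls do not confine the gravitons, whose field is
\begin{equation}
\hat h_{ij}=\sqrt{32\pi G}\sum_{\gamma=+,\times}\int\frac{d^3p}{\sqrt{2p(2\pi)^3}}\;\epsilon^\gamma_{ij}\,\hat b_{\gamma\mathbf p}\,e^{i\mathbf p\cdot\mathbf x-ipt}+{\rm h.c.},\qquad \mathbf p=p\,\bn .
\end{equation}
With an orthonormal triad $(\mathbf t_1,\mathbf t_2,\bn)$ we take $\epsilon^+=(\mathbf t_1\mathbf t_1-\mathbf t_2\mathbf t_2)/\sqrt2$ and $\epsilon^\times=(\mathbf t_1\mathbf t_2+\mathbf t_2\mathbf t_1)/\sqrt2$. Let $R$ be the matrix of the map $\mathbf w\mapsto\bn\times\mathbf w$, and let $P_\perp$ be the projector orthogonal to $\bn$. Both polarizations satisfy
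\begin{equation}
\epsilon^2=\tfrac12P_\perp,\qquad R^T\epsilon=-R\epsilon=\epsilon R,\qquad R^T\epsilon R=-\epsilon .
\label{alg}
\end{equation}

The photon modes have frequencies $\omega_m>0$ and obey
\begin{equation}
\nabla\times\mathbf E_m=i\omega_m\mathbf B_m,\qquad \nabla\times\mathbf B_m=-i\omega_m\mathbf E_m,\qquad
\bm\nu\times\mathbf E_m=0,\quad \bm\nu\cdot\mathbf B_m=0\ \text{ on }\partial D .
\label{modes}
\end{equation}
They are normalized by $\int_D(\mathbf E_m^*\cdot\mathbf E_l+\mathbf B_m^*\cdot\mathbf B_l)=\delta_{ml}$. As in Ref.~\cite{Ferreri}, we separate a classical pump from the fluctuations:
\begin{equation}
\hat{\mathbf E}=\cE\,e^{-i\Omega t}+\sum_m\sqrt{\omega_m}\,\mathbf E_m\,\hat a_m\,e^{-i\omega_mt}+{\rm h.c.},
\end{equation}
and likewise for $\hat{\mathbf B}$. The pump $(\cE,\cB)$ is any solution of Eq.~(\ref{modes}) with frequency $\Omega$. Writing $\|\cdot\|$ for the $L^2$ norm, its energy is $U=\|\cE\|^2+\|\cB\|^2=2\|\cE\|^2$.

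The part of Eq.~(\ref{HI}) that is quadratic in the pump produces coherent gravitational radiation \cite{Grishchuk} and no photons. The linear part, acting on the vacuum, gives the one-pair component of the state,
\begin{equation}
|\psi(t)\rangle=-i\sum_{m,\gamma}\int d^3p\,\sqrt{\frac{2G\omega_m}{\pi^2p}}\;\cM_{m\gamma}(\mathbf p)\int_0^tdt'\,e^{i(\omega_m+p-\Omega)t'}\;\hat a_m^\dagger\hat b_{\gamma\mathbf p}^\dagger|0\rangle ,
\label{state}
\end{equation}
where
\begin{equation}
\cM_{m\gamma}(\mathbf p)=\int_Dd^3x\;e^{-i\mathbf p\cdot\mathbf x}\big(\mathbf E_m^*\cdot\epsilon^\gamma\cE+\mathbf B_m^*\cdot\epsilon^\gamma\cB\big).
\label{M}
\end{equation}
At long times the transition probability is $\langle\psi|\psi\rangle=\Gamma t$. The golden rule gives the rate per solid angle of the graviton:
\begin{equation}
\frac{d\Gamma}{d^2n}=\frac{4G}{\pi}\sum_{\omega_m<\Omega}\sum_\gamma\frac{\omega_m\,p_m}{1-\mathbf v_m\cdot\bn}\,\big|\cM_{m\gamma}(p_m\bn)\big|^2,\qquad p_m=\Omega-\omega_m .
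\label{rate}
\end{equation}
In a closed cavity $\mathbf v_m=0$.

Equation (\ref{rate}) also applies to a straight guide and to the gap between two planes. There the integrals run over the cross section, and $U$ and $\Gamma$ refer to unit length or unit area. If $\mathbf K$ and $\mathbf k$ are the wave vectors of pump and photon along the unbounded directions, momentum conservation selects on each branch the mode with
\begin{equation}
\mathbf k-\omega_m\bn_\parallel=\mathbf K-\Omega\,\bn_\parallel .
\label{match}
\end{equation}
Its group velocity is $\mathbf v_m=\mathbf k/\omega_m$, and the denominator in Eq.~(\ref{rate}) is the Jacobian of the energy delta function.

\section{Photon-graviton entanglement}

\subsection{Free EM wave}

A beam in empty space is a superposition of plane waves. For each of them, conservation of energy and momentum forces the pump, the photon and the graviton to travel in the same direction $\bn$. Then $\cB=R\cE$ and $\mathbf B_m=R\mathbf E_m$, and the two terms of Eq.~(\ref{M}) cancel by Eq.~(\ref{alg}). This is the known selection rule \cite{Mino,Arani}.

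After using $h_{ii}=0$, the Hamiltonian density employed in Ref.~\cite{Ferreri} for the linearly polarized beam is the expansion of $\frac12h_{ij}(B_iB_j-E_iE_j)$. With this relative sign the two terms add, which is the origin of Eq.~(\ref{claim}). Appendix~\ref{appA} shows that canonical quantization requires the sign in Eq.~(\ref{HI}).

\subsection{EM wave in a triangular guide}

Consider a guide along $z$ whose cross section is the equilateral triangle with vertices $(0,0)$, $(a,0)$ and $(a/2,\sqrt3a/2)$. Its squared cutoff frequencies are $\mu^2(j^2+jl+l^2)$ with $\mu=4\pi/3a$. The transverse electric (TE) modes have $j,l\ge0$, not both zero, and the transverse magnetic (TM) modes have $j,l\ge1$ \cite{McCartin}. The lowest level is thus a TE doublet with cutoff $\mu$, and the next cutoff is $\sqrt3\mu$.

We pump the lowest TM mode, for which $\Omega^2=K^2+3\mu^2$. Up to normalization, the pump and the doublet are
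\begin{align}
\cE&=(iK\nabla\phi+3\mu^2\phi\,\hat{\mathbf z})\,e^{iKz},&\cB&=i\Omega\,\hat{\mathbf z}\times\nabla\phi\;e^{iKz},\nonumber\\
\mathbf E_m&=-i\omega\,\hat{\mathbf z}\times\nabla\chi\;e^{ikz},&\mathbf B_m&=(ik\nabla\chi+\mu^2\chi\,\hat{\mathbf z})\,e^{ikz},
\label{guide}
\end{align}
with $\omega^2=k^2+\mu^2$ and
\begin{equation}
\phi=\sin(\sqrt3\mu y)-2\sin\frac{\sqrt3\mu y}{2}\cos\frac{3\mu x}{2},\qquad
\chi=e^{i\mu x}+2e^{-i\mu x/2}\cos\frac{\sqrt3\mu y}{2}.
\label{lame}
\end{equation}
The second member of the doublet is obtained from $\chi^*$. At the center of the guide the two members have opposite circular polarizations. We call $|\!\uparrow\rangle$ and $|\!\downarrow\rangle$ the combinations that are polarized there along $y$ and along $x$.

\subsubsection{State of the pair}

Suppose the photon is emitted into a branch with cutoff $\mu'$. The conservation laws $\Omega=\omega+p$ and $K=k+p_z$ give
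\begin{equation}
3\mu^2=\mu'^2+(p^2-p_z^2)+2(\omega p-kp_z)>\mu'^2 .
\end{equation}
Hence every heralding photon belongs to the doublet.

The symmetry group of the triangle, $C_{3v}$, has two one-dimensional irreducible representations and one real two-dimensional representation $V$. The doublet photons span $V\otimes L^2(dk)$. The one-graviton space is the direct sum of a space $V\otimes\mathcal K$ and of copies of the one-dimensional representations, where the group acts trivially on $\mathcal K$. We denote by $|+\rangle$ and $|\times\rangle$ the basis vectors of the graviton factor $V$ that transform like $|\!\uparrow\rangle$ and $|\!\downarrow\rangle$. They are even and odd under the reflection $x\to a-x$.

The function $\phi$ is the Dirichlet ground state of the triangle, so the pump is invariant under $C_{3v}$. The Hamiltonian and the vacuum are invariant too, and therefore so is the emitted state. The product of $V$ with a one-dimensional representation contains no invariant vector. By Schur's lemma, $V\otimes V$ contains exactly one up to a factor. It follows that
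\begin{equation}
|\psi\rangle=\frac{|\!\uparrow\rangle|+\rangle+|\!\downarrow\rangle|\times\rangle}{\sqrt2}\otimes|\xi\rangle,\qquad |\xi\rangle\in L^2(dk)\otimes\mathcal K .
\label{bell}
\end{equation}
The Bell state factors exactly from all other degrees of freedom, so no spectral or angular filtering of the pairs is needed. The polarization of the heralding photon is maximally mixed at every $k$.

The argument holds for a pulsed pump, since any superposition of wave numbers $K$ is invariant. It also holds in a closed triangular prism pumped with $K=0$, because all modes of the prism below $\Omega=\sqrt3\mu$ belong to the doublet. Threefold symmetry has been used in a similar way for photon pairs from crystals and quantum dots \cite{Visser,Singh}.

For a general emission direction, $|+\rangle$ and $|\times\rangle$ label orthogonal wave packets that differ in both polarization and angular pattern. For emission along the axis they are precisely the two polarizations of the graviton, because the tensors $\epsilon^+$ and $\epsilon^\times$ with $\bn=\hat{\mathbf z}$ span a copy of $V$. This is the reason for choosing a triangle. In a square or circular guide these tensors do not transform like a transverse vector, and the corresponding axial emission is forbidden.

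\subsubsection{Emission along the axis}

It remains to show that $|\xi\rangle\neq0$. Let $v=K/\Omega$ be the group velocity of the pump in units of $c$. For $\bn=\hat{\mathbf z}$, Eq.~(\ref{match}) gives $p=(1+v)\Omega/3$ and $\omega=(2-v)\Omega/3$. The overlap is evaluated in Appendix~\ref{appB}, with the result
\begin{equation}
\frac{d\Gamma}{d^2n}\bigg|_{\bn=\hat{\mathbf z}}=\frac{3^9}{25600\,\pi^5}\,(1-v)(1+v)^3\,\frac{GU\Omega^2}{c^5}.
\label{axial}
\end{equation}
The maximum, at $v=1/2$, is $4.24\times10^{-3}\,GU\Omega^2/c^5$.

The angular density is continuous, so the total rate is positive. By translation invariance and dimensional analysis it equals $\eta(v)\,GU\Omega^2/c^5$, with $\eta(v)>0$ independent of the length. A stretch of length $d$ that transmits a power $\mathcal P$ stores $U=\mathcal Pd/vc$. The guide therefore creates Bell pairs with probability
\begin{equation}
\Gamma t=\frac{\eta(v)}{v}\,\frac{G\mathcal Pd\,\Omega^2t}{c^6}.
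\end{equation}
It realizes both the state and the scaling proposed in Ref.~\cite{Ferreri}.

\subsection{EM wave between plane mirrors}

Now let $D$ be the gap $0<z<L$, with pump $\cE\propto\mathbf u\sin\Omega z$. Here $\Omega=N\pi/L$, and $\mathbf u$ is any complex unit vector in the $xy$ plane. We choose the axes so that $\bn=(\sin\theta,0,\cos\theta)$ and $\mathbf t_2=\hat{\mathbf y}$. The photon has normal wave number $q=m\pi/L$ with $0\le m<N$. In terms of $\zeta=p\cos\theta$, the conservation laws give
\begin{equation}
p=\frac{\Omega^2-q^2+\zeta^2}{2\Omega},\qquad \omega=\Omega-p,\qquad|\zeta|\le\Omega-q .
\label{kin}
\end{equation}
With rows labelled by the photon polarization (TE, TM) and columns by the graviton polarization $(+,\times)$, the amplitude is (Appendix~\ref{appB})
\begin{equation}
\cM=-\sqrt{w_mU}\;\frac{1-(-1)^{N-m}e^{-i\zeta L}}{2\sqrt2\,\omega L}
\begin{pmatrix}
iu_y\,\dfrac{q\cos\theta}{p}&-iu_x\,\dfrac q\Omega\\[3mm]
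u_x\,\dfrac{(\omega^2+p\Omega)\cos\theta}{p\Omega}&u_y
\end{pmatrix},
\label{FP}
\end{equation}
where $w_0=1/2$ and $w_m=1$ otherwise.

This matrix determines the polarization state for every pump polarization, angle and frequency. For example, $\mathbf u=\hat{\mathbf y}$ gives $ir|{\rm TE}\rangle|+\rangle+|{\rm TM}\rangle|\times\rangle$ with $r=q\cos\theta/p$. Its concurrence is $2|r|/(1+r^2)$. In contrast to Eq.~(\ref{bell}), this is a Bell state only in special directions, and for soft gravitons it is close to a product state at generic angles.

To obtain the total rate we write $d^3p=p\,dp\,d\zeta\,d\varphi$ in the golden rule. At fixed $\zeta$ one has $d\omega/dp=p/\omega$, so that $\Gamma=(4G/\pi\Omega)\sum\int d\zeta\,d\varphi\,\omega^2|\cM|^2$. Both $|u_x|^2$ and $|u_y|^2$ average to $1/2$ over the azimuth $\varphi$. Hence
\begin{equation}
\Gamma=\frac{2GU}{\Omega L^2}\sum_{m=0}^{N-1}w_m\int_{q-\Omega}^{\Omega-q}d\zeta\;\Sigma\,\sin^2\frac{(\Omega-q-\zeta)L}{2},\qquad
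\Sigma=1+\frac{q^2}{\Omega^2}+\frac{\zeta^2}{p^4}\left[q^2+\frac{(\omega^2+p\Omega)^2}{\Omega^2}\right].
\label{FPrate}
\end{equation}
For a half-wave resonator, $N=1$, the inequality $\Sigma\ge1$ gives at once
\begin{equation}
\Gamma\ge\frac1{\pi^2}\,\frac{GU\Omega^2}{c^5}.
\label{half}
\end{equation}
For a long resonator with circulating power $\mathcal P=cU/2L$, Appendix~\ref{appB} gives
\begin{equation}
\Gamma=\frac8{3\pi}\,\frac{G\mathcal P\Omega}{c^5}\,\big[\ln N+O(1)\big].
\label{long}
\end{equation}

The soft-graviton theorem \cite{Weinberg} provides an independent check. For one normal reflection from a heavy mirror it predicts $(G/2\pi^2)\int d^2n\,2\Omega^2\cos^2\theta=4G\Omega^2/3\pi$ gravitons per unit $\ln p$. Multiplying by the $2\mathcal P/\Omega$ reflections per unit time reproduces the coefficient in Eq.~(\ref{long}).

\section{How many heralding photons can be produced?}

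\subsection{Bounds on the transition probability}

Consider first a single spectral line of a closed cavity, that is, all modes with the same frequency $\omega$. They share the factor $e^{-i\mathbf p\cdot\mathbf x}$ in Eq.~(\ref{M}), so Bessel's inequality gives $\sum_{m,\gamma}|\cM_{m\gamma}|^2\le\|P_\perp\cE\|^2+\|P_\perp\cB\|^2$. The angular average of the right-hand side is $2U/3$. For any shape, the rate into one line is therefore at most
\begin{equation}
\tfrac{32}3\,GU\omega(\Omega-\omega)\le\tfrac83\,GU\Omega^2 .
\end{equation}

This argument does not control the total rate. The number of modes below $\Omega$ grows with the volume, and each line is accompanied by a different graviton wave vector. Nevertheless, in a convex cavity all the lines together obey the same bound as one line. Our main result is the following.

\emph{Let $D$ be a bounded convex cavity, a straight guide with bounded convex cross section, or the gap between two parallel planes. Then, for every pump mode and every direction $\bn$,}
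\begin{equation}
\frac{d\Gamma}{d^2n}\le\frac{G\Omega^2}{4\pi c^5}\Big(3U-2\|\bn\cdot\cE\|^2\Big),\qquad\text{\emph{and hence}}\qquad
\Gamma\le\frac83\,\frac{GU\Omega^2}{c^5}.
\label{bound}
\end{equation}

The proof is given in Appendix~\ref{appC}. Its starting point is that the graviton phase turns Eq.~(\ref{M}) into an integral over the null plane $t=\bn\cdot\mathbf x$. Cavity modes are orthogonal with respect to the energy flux through that plane. This flux does not see the part of the photon field that moves along with the graviton, but in a convex region it bounds the gradient of that part. The cancellation that forbids free-space emission then lets us express $\cM$ through gradients alone.

Both inequalities have the optimal dependence on $U$, $\Omega$ and the size of the device. By Eq.~(\ref{half}), a half-wave resonator of unlimited area reaches the total bound within a factor $8\pi^2/3<27$. By Eq.~(\ref{axial}), a triangular guide of unlimited length reaches the angular bound within a factor of 57, and it does so with polarization Bell pairs only.

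Without convexity we obtain a weaker statement, also proved in Appendix~\ref{appC}. \emph{For every bounded cavity with Lipschitz boundary and diameter $\ell$,}
\begin{equation}
\Gamma\le75\,\sqrt{1+\Omega\ell/c}\;\frac{GU\Omega^2}{c^5}.
\label{general}
\end{equation}
This covers corrugated walls, inner conductors and folded optical paths.

\subsection{Discussion}

With $U=\mathcal Pd/c$, Eq.~(\ref{claim}) exceeds the limit (\ref{bound}) by a factor $(2\pi)^6/2\simeq3\times10^4$. No convex enclosure of the beam can therefore recover that value.

We take the LIGO parameters used in Ref.~\cite{Ferreri}: $\mathcal P=750$~kW, $L=4$~km and a wavelength of 1064~nm. They correspond to $N=7.5\times10^9$ and $U=20$~J. Treating the mirrors as ideal planes, the leading term of Eq.~(\ref{long}) gives $\Gamma\simeq7\times10^{-31}\,{\rm s}^{-1}$. This is a probability of about $10^{-23}$ in six months, sixteen orders of magnitude below the earlier estimate. Longer arms help only logarithmically, because pairs originate at the reflections.

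Tight confinement is much more efficient. At equal $U$ and $\Omega$, a half-wave resonator outperforms the long one by at least a factor of about $3N/(4\ln N)\simeq2\times10^8$. Even so, Eq.~(\ref{bound}) shows that 20~J of light at this wavelength gives a probability below $10^{-13}$ in six months in any convex cavity. Spontaneous heralding photons from such devices are far out of reach.

We also note that a mixed photon state does not by itself certify entanglement, since a classical stochastic gravitational background can also scatter pump photons into the doublet. Equation (\ref{bell}) is a prediction of the quantized theory with the graviton field initially in its vacuum.

\section{Conclusions}

A classical EM wave creates photon-graviton pairs once it is confined by conducting walls. In a triangular guide, kinematics and symmetry place every pair in a Bell state, and the rate is proportional to the length. In every convex cavity the total rate is at most $\frac83GU\Omega^2/c^5$, and wavelength-scale confinement reaches this limit up to a fixed factor.

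The best constant for convex geometries lies between $1/\pi^2$ and $8/3$, and we have not determined it. We also do not know how much of the growth allowed by Eq.~(\ref{general}) a nonconvex structure can achieve. Dielectric fillings and elastic or lossy walls require the stress tensor of the material and lie outside our model.

\appendix

\section{Hamiltonian and boundary conditions}\label{appA}

In the TT gauge $g_{00}=-1$, $g_{0i}=0$, $g_{ij}=\delta_{ij}+h_{ij}$ and $\det g_{ij}=1+O(h^2)$. With $A_0=0$ and $\mathbf B=\nabla\times\mathbf A$, the Maxwell Lagrangian density is, to first order,
\begin{equation}
\mathcal L=\tfrac12(\delta_{ij}-h_{ij})\dot A_i\dot A_j-\tfrac12(\delta_{ij}+h_{ij})B_iB_j .
\end{equation}
The momentum conjugate to $A_i$ is $-E_i\equiv(\delta_{ij}-h_{ij})\dot A_j$. The Legendre transform is
\begin{equation}
\mathcal H=\tfrac12(\delta_{ij}+h_{ij})(E_iE_j+B_iB_j),
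\end{equation}
which gives Eq.~(\ref{HI}). In terms of velocities the same quantity reads $\frac12(\dot{\mathbf A}^2+\mathbf B^2)+\frac12h_{ij}(B_iB_j-\dot A_i\dot A_j)$, and the second term has the form used in Ref.~\cite{Ferreri}. However, $\dot{\mathbf A}$ is not the canonical momentum. The first term therefore still contains an interaction and cannot serve as the free Hamiltonian.

Since the Christoffel symbols $\Gamma^i_{00}$ vanish, free masses at rest keep their TT coordinates. The boundary condition of a perfect conductor states that the pullback of $F_{\mu\nu}$ to the world volume of the wall vanishes. It does not involve the metric, so Eq.~(\ref{modes}) receives no correction.

The recoil of the walls contributes to $T^{00}$ and $T^{0i}$. It makes the total stress tensor conserved, and hence the emission amplitude gauge invariant, but these components do not couple to a TT wave. The recoil contribution to $T^{ij}$ vanishes for heavy walls. References~\cite{Ratzinger,Gue} discuss how elastic walls approach this idealization and how they deviate from it.

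\section{Overlap integrals}\label{appB}

\subsection{Triangular guide}

We set $\mu=1$ and $\bn=\hat{\mathbf z}$. Equation (\ref{match}) reads $\omega-k=\Omega-K\equiv\lambda$. The dispersion relations give $2\Omega=\lambda+3/\lambda$ and $2\omega=\lambda+1/\lambda$. Therefore $p=1/\lambda$ and $\omega K-\Omega k=\lambda p=1$.

We insert Eq.~(\ref{guide}) into Eq.~(\ref{M}), use Eq.~(\ref{alg}), and integrate by parts with $\phi=0$ on the boundary. The unnormalized overlap is
\begin{equation}
(\Omega k-\omega K)\int\nabla\chi^*\cdot\epsilon R\,\nabla\phi=\int\phi\;(\epsilon R)_{ab}\,\partial_a\partial_b\chi^* .
\end{equation}
Its squared modulus, summed over both graviton polarizations and both members of the doublet, is $\frac12(|I_+|^2+|I_-|^2)$, where
\begin{equation}
I_\pm=\int\phi f_\pm,\qquad f_\pm=(\partial_x\pm i\partial_y)^2\chi .
\end{equation}

Under rotations by $2\pi/3$ about the center, $\chi$ transforms like $x-iy$ measured from the center. Hence $f_-$ is invariant and $I_+=0$. Since $\nabla^2\phi=-3\phi$ and $\nabla^2f_-=-f_-$, Green's identity gives $2I_-=-\oint f_-\,\partial_\nu\phi$. The three sides contribute equally. On the side $y=0$ we have $f_-=e^{-ix/2}-e^{ix}$ and $-\partial_\nu\phi=\sqrt3\,[1-\cos(3x/2)]$. Thus
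\begin{equation}
|I_-|=\frac{3\sqrt3}{2}\left|\int_0^{4\pi/3}\!\big(e^{-ix/2}-e^{ix}\big)\Big(1-\cos\frac{3x}2\Big)dx\right|=\frac{3\sqrt3}{2}\cdot\frac{81\sqrt3}{20}=\frac{729}{40}.
\end{equation}

The area of the triangle is $A=4\sqrt3\pi^2/9$. Reflected copies of it tile the plane, so averages over the triangle of $\phi^2$ and $|\chi|^2$ equal their averages over the plane. This gives $\|\phi\|^2=3A/2$ and $\|\chi\|^2=3A$. The squared norms of the fields (\ref{guide}) are then $9\Omega^2A$ for the pump and $6\omega^2A$ for the photon. After normalization,
\begin{equation}
\sum_{m,\gamma}|\cM_{m\gamma}|^2=\frac{U\,|I_-|^2}{108\,\Omega^2\omega^2A^2}=\frac{U\,|I_-|^2}{64\pi^4\,\Omega^2\omega^2}.
\end{equation}
In Eq.~(\ref{rate}) we have $1-\mathbf v_m\cdot\bn=\lambda/\omega$. Restoring $\mu$, we find $d\Gamma/d^2n=GU|I_-|^2\mu^6/(16\pi^5\Omega^2\lambda^2)$. Substituting $\mu^2=\Omega^2(1-v^2)/3$ and $\lambda=\Omega(1-v)$ yields Eq.~(\ref{axial}).

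\subsection{Plane mirrors}

We abbreviate $S=\sin\Omega z$, $C=\cos\Omega z$, $S'=\sin qz$, $C'=\cos qz$, $s_\theta=\sin\theta$ and $c_\theta=\cos\theta$. The pump is $\cE=\mathbf uS$ and $\cB=-i\hat{\mathbf z}\times\mathbf u\,C$, times $\sqrt{U/L}$. The photon modes are $\sqrt{w_m/L}\,e^{-ips_\theta x}$ times
\begin{align}
{\rm TE}:&\quad\mathbf E=\hat{\mathbf y}S',\qquad\mathbf B=(iqC'\,\hat{\mathbf x}-ps_\theta S'\,\hat{\mathbf z})/\omega,\nonumber\\
{\rm TM}:&\quad\mathbf B=\hat{\mathbf y}C',\qquad\mathbf E=(iqS'\,\hat{\mathbf x}+ps_\theta C'\,\hat{\mathbf z})/\omega .
\end{align}
With $\mathbf t_1=(c_\theta,0,-s_\theta)$, Eq.~(\ref{M}) becomes $\cM=\sqrt{w_mU}\,(\sqrt2\,\omega L)^{-1}\int_0^Le^{-i\zeta z}F\,dz$, where
\begin{align}
F_{{\rm TE},+}&=u_y\,(-\omega S'S+qc_\theta^2\,C'C+ips_\theta^2c_\theta\,S'C),&
F_{{\rm TE},\times}&=u_x\,(\omega c_\theta\,S'S-qc_\theta\,C'C-ips_\theta^2\,S'C),\nonumber\\
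F_{{\rm TM},+}&=u_x\,(-iqc_\theta^2\,S'S+i\omega\,C'C-ps_\theta^2c_\theta\,C'S),&
F_{{\rm TM},\times}&=u_y\,(-iqc_\theta\,S'S+i\omega c_\theta\,C'C-ps_\theta^2\,C'S).
\end{align}

Because $F(z+L)=(-1)^{N-m}F(z)$, the integral equals $1-(-1)^{N-m}e^{-i\zeta L}$ times the integral over the half line, taken with $\zeta\to\zeta-i0$. The kinematics (\ref{kin}) implies $(\Omega\pm q)^2-\zeta^2=2\Omega(\omega\pm q)$ and $\omega^2-q^2=p^2s_\theta^2$. With these identities the elementary half-line integrals are
\begin{equation}
\int_0^\infty dz\,e^{-i\zeta z}\,\{S'S,\;C'C,\;S'C,\;C'S\}=\frac{\{iqc_\theta,\;i\omega c_\theta,\;-q,\;\Omega-pc_\theta^2\}}{2\Omega p\,s_\theta^2}.
\end{equation}
On substitution the factor $s_\theta^2$ cancels in all four entries, and Eq.~(\ref{FP}) follows.

For large $N$, put $\delta=\Omega-q=j\pi/L$ with $1\le j\le N$, and $\zeta=\alpha\delta$. Then $p=\delta\,[1-\delta(1-\alpha^2)/2\Omega]$ lies between $\delta/2$ and $\delta$, and $\Sigma=2\alpha^2\Omega^2/\delta^2+O(\Omega/\delta)$ uniformly. The $j$th integral in Eq.~(\ref{FPrate}) is
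\begin{equation}
\frac{2\Omega^2}{\delta}\int_{-1}^1d\alpha\,\alpha^2\sin^2\frac{j\pi(1-\alpha)}{2}+O(\Omega)=\frac{2\Omega^2L}{\pi j}\left(\frac13-\frac2{\pi^2j^2}\right)+O(\Omega).
\end{equation}
The sum over $j$ is $(2\Omega^2L/3\pi)[\ln N+O(1)]$, which gives Eq.~(\ref{long}).

\section{Sum over the photon modes and proof of the bounds}\label{appC}

In this appendix the $z$ axis points along $\bn$, and the indices $a,b$ run over the two transverse directions. We begin with a bounded cavity.

\subsection{Orthogonality on a null plane}

Define
\begin{equation}
(\ve_m,\vb_m)=e^{-i\omega_mz}(\mathbf E_m,\mathbf B_m),\qquad(\ve,\vb)=e^{-i\Omega z}(\cE,\cB).
\end{equation}
These are the time-dependent fields evaluated at $t=z$, the surface used in light-front quantization \cite{Kogut}. At $p=\Omega-\omega_m$ the overlap (\ref{M}) is
\begin{equation}
\cM_m=\int_D\big(\ve_m^*\cdot\epsilon\,\ve+\vb_m^*\cdot\epsilon\,\vb\big).
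\label{Mnull}
\end{equation}
Maxwell's equations become
\begin{equation}
\nabla\times\ve_m=i\omega_m(\vb_m-R\ve_m),\qquad\nabla\times\vb_m=-i\omega_m(\ve_m+R\vb_m),\qquad\nabla\cdot\vb_m=-i\omega_mb_{mz},
\label{Mx}
\end{equation}
with the same boundary conditions as before. The pump obeys the same equations with frequency $\Omega$.

Let $\rho=\mathbf E_m^*\cdot\mathbf E_l+\mathbf B_m^*\cdot\mathbf B_l$, $\mathbf S=\mathbf E_m^*\times\mathbf B_l+\mathbf E_l\times\mathbf B_m^*$ and $\Delta=\omega_m-\omega_l$. Equation (\ref{modes}) gives $\nabla\cdot\mathbf S=-i\Delta\rho$ in $D$ and $\bm\nu\cdot\mathbf S=0$ on the walls. Consider
\begin{equation}
N_{ml}=\int_De^{i\Delta z}(\rho-S_z).
\end{equation}
If $\Delta\ne0$, the integrand equals $(i/\Delta)\nabla\cdot(e^{i\Delta z}\mathbf S)$, so $N_{ml}=0$. If $\Delta=0$, the term $S_z=\nabla\cdot(z\mathbf S)$ integrates to zero. Hence $N_{ml}=\delta_{ml}$. The integrand can be grouped in two ways, which gives
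\begin{align}
\delta_{ml}&=\int_D\big[(\ve_m+R\vb_m)^*\cdot(\ve_l+R\vb_l)+b_{mz}^*b_{lz}\big]\label{o1}\\
&=\int_D\big[(\vb_m-R\ve_m)^*\cdot(\vb_l-R\ve_l)+e_{mz}^*e_{lz}\big].\label{o2}
\end{align}

\subsection{Convex cavities}

We use Gaffney's inequality in the following form \cite{ABDG}. Let $D$ be bounded and convex, and let $\mathbf w$, $\nabla\times\mathbf w$ and $\nabla\cdot\mathbf w$ be square integrable, with $\bm\nu\cdot\mathbf w=0$ on $\partial D$. Then all first derivatives of $\mathbf w$ are square integrable, and
\begin{equation}
\|\nabla\mathbf w\|^2\le\|\nabla\times\mathbf w\|^2+\|\nabla\cdot\mathbf w\|^2 .
\label{gaffney}
\end{equation}
For a finite sum $\mathbf w=\sum_mc_m\vb_m/\omega_m$, Eqs.~(\ref{Mx}) and (\ref{o1}) show that the right-hand side equals $\sum_m|c_m|^2$.

For any square-integrable tensor field $X$, define $X[m]=\omega_m^{-1}\int_DX_{ij}\,\partial_ib_{mj}^*$. The choice $c_m=X[m]$ gives
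\begin{equation*}
\sum_m|c_m|^2=\int_DX_{ij}\,\partial_iw_j^*\le\|X\|\Big(\sum_m|c_m|^2\Big)^{1/2},
\end{equation*}
and therefore
\begin{equation}
\sum_m\big|X[m]\big|^2\le\|X\|^2 .
\label{bessel}
\end{equation}

We now bring $\cM_m$ to this form. By Eq.~(\ref{Mx}),
\begin{equation}
\ve_m^*=-R\vb_m^*-\frac i{\omega_m}\nabla\times\vb_m^*,\qquad\vb=R\ve-\frac i\Omega\nabla\times\ve .
\end{equation}
When these are inserted into Eq.~(\ref{Mnull}), the terms without derivatives cancel, because $R^T\epsilon=\epsilon R$. The curl of $\ve$ can be integrated by parts with no boundary term, because $\bm\nu\times\ve=0$. With $\tau_m=\omega_m/\Omega$ we obtain
\begin{equation}
i\cM_m=\frac1{\omega_m}\int_D\big[(\epsilon\ve)\cdot\nabla\times\vb_m^*+\tau_m\,\ve\cdot\nabla\times(\epsilon\vb_m^*)\big].
\end{equation}
Let $\tilde\epsilon=\epsilon R$, which is again a real unit TT tensor. We use $(\nabla\times\mathbf w)_\perp=R(\partial_z\mathbf w_\perp-\nabla_\perp w_z)$ and $(\nabla\times\mathbf w)_z=-\nabla_\perp\cdot R\mathbf w$ to write
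\begin{equation}
i\cM_m=(1-\tau_m)X^{(1)}[m]+X^{(2)}[m]+\tau_mX^{(3)}[m].
\end{equation}
The only nonzero components of the three tensors are
\begin{equation}
X^{(1)}_{za}=(\tilde\epsilon\ve)_a,\qquad X^{(2)}_{az}=-(\tilde\epsilon\ve)_a,\qquad X^{(3)}_{ab}=e_z\,\tilde\epsilon_{ab}.
\end{equation}
They do not depend on $m$ and are mutually orthogonal. Their norms are $\|X^{(1)}\|^2=\|X^{(2)}\|^2=\frac12\|\cE_\perp\|^2$ and $\|X^{(3)}\|^2=\|\mathcal E_z\|^2$.

Put $\sigma_m=2\tau_m-1$, which lies in $(-1,1)$ for $\omega_m<\Omega$, and
\begin{equation}
Y=X^{(2)}+\tfrac12\big(X^{(3)}+X^{(1)}\big),\qquad Z=\tfrac12\big(X^{(3)}-X^{(1)}\big).
\end{equation}
Then $i\cM_m=Y[m]+\sigma_mZ[m]$ and $\omega_mp_m=\frac14\Omega^2(1-\sigma_m^2)$. The Cauchy-Schwarz inequality gives
\begin{equation}
\omega_mp_m|\cM_m|^2\le\tfrac14\Omega^2(1-\sigma_m^4)\big(|Y[m]|^2+|Z[m]|^2\big).
\end{equation}
We drop $\sigma_m^4$ and sum with Eq.~(\ref{bessel}):
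\begin{equation}
\sum_{\omega_m<\Omega}\omega_mp_m|\cM_m|^2\le\frac{\Omega^2}4\big(\|Y\|^2+\|Z\|^2\big)=\frac{\Omega^2}{4}\left(\frac34\|\cE_\perp\|^2+\frac12\|\mathcal E_z\|^2\right).
\end{equation}
This holds for each of the two polarizations. Inserting it into Eq.~(\ref{rate}) and using $\|\cE\|^2=U/2$ gives the first inequality in Eq.~(\ref{bound}). The second follows because $\|\bn\cdot\cE\|^2$ has angular average $U/6$.

\subsection{Guides and parallel planes}

By Eq.~(\ref{match}), the fields $\ve_m,\vb_m,\ve,\vb$ all depend on the unbounded coordinates through the same phase. Every integrand above is therefore independent of those coordinates, and the integrations by parts hold on the cross section.

Only the case $\Delta=0$ changes. The part of $\mathbf S$ along the bounded directions still integrates to zero, while the remaining part integrates to $\mathbf v_m\delta_{ml}$. Thus $N_{ml}=(1-\mathbf v_m\cdot\bn)\delta_{ml}$.

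Inequality (\ref{gaffney}) holds per unit length or area. To see this, multiply $\mathbf w$ by a smooth compactly supported envelope of width $T$ in the unbounded directions, apply the inequality to a finite convex portion of $D$, and let $T\to\infty$.

Equation (\ref{bessel}) then holds with each term divided by $1-\mathbf v_m\cdot\bn$. This is exactly the weight in Eq.~(\ref{rate}), so Eq.~(\ref{bound}) is unchanged.

\subsection{Cavities of arbitrary shape}

We set $\Omega=1$ and choose the origin so that $|z|\le\ell/2$ in $D$. All sums run over $\omega_m<1$. Using Eq.~(\ref{alg}), we split Eq.~(\ref{Mnull}) as $\cM_m=\cM_m'+\cM_m''$, where
\begin{equation}
\cM_m'=\int_D(\vb_m-R\ve_m)^*\cdot\epsilon\,\vb,\qquad\cM_m''=\int_D\ve_m^*\cdot\mathbf g,\qquad\mathbf g=\epsilon\,(\ve+R\vb).
\end{equation}
Equation (\ref{o2}) gives $\sum_{m,\gamma}|\cM_m'|^2\le\|\cB_\perp\|^2$, whose angular average is $U/3$.

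To estimate $\cM''_m$, let $\mathbf w=\sum_mc_m\ve_m$ with $\sum_m|c_m|^2=1$. Equations (\ref{Mx}) and (\ref{o2}) give $\|w_z\|\le1$ and $\|\nabla\times\mathbf w\|\le1$. We also have
\begin{equation}
\|\mathbf w\|^2\le(1+\ell)/2 .
\label{sieve}
\end{equation}
This follows by Gallagher's argument \cite{Gallagher}. For any $\mathbf f$, set $F_m(\omega)=\int_D\mathbf E_m^*\cdot\mathbf f\,e^{i\omega z}$. Then $|F_m(\omega_m)|^2\le\int_0^1d\omega\,(|F_m|^2+2|F_mF_m'|)$. The fields $\sqrt2\,\mathbf E_m$ are orthonormal, so $\sum_m|F_m|^2\le\frac12\|\mathbf f\|^2$ and $\sum_m|F_m'|^2\le\frac18\ell^2\|\mathbf f\|^2$ at every $\omega$. Hence $\sum_m|F_m(\omega_m)|^2\le\frac12(1+\ell)\|\mathbf f\|^2$, which is dual to Eq.~(\ref{sieve}).

We extend all fields by zero and denote unitary Fourier transforms by a hat. The extension adds no surface term to $\nabla\times\mathbf w$, because $\bm\nu\times\mathbf w=0$. The formula for the transverse curl then implies
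\begin{equation}
k_z^2\,|\hat{\mathbf w}_\perp|^2\le(1+k_\perp^2)\big(|\hat w_z|^2+|\widehat{\nabla\times\mathbf w}|^2\big).
\end{equation}
Together with Eq.~(\ref{sieve}) this gives
\begin{equation}
\int d^3k\,W|\hat{\mathbf w}_\perp|^2\le2,\qquad W=\frac{k_z^2}{2(1+k_\perp^2)}+\frac2{1+\ell}.
\end{equation}
Since $\mathbf g$ is transverse, maximizing over the $c_m$ yields $\sum_m|\cM_m''|^2\le2\int d^3k\,|\hat{\mathbf g}|^2/W$.

Now change variables to $\bm\kappa=\mathbf k+\bn$. Then $\sum_\gamma|\hat{\mathbf g}(\mathbf k)|^2\le2\big(|\hat{\cE}(\bm\kappa)|^2+|\hat{\cB}(\bm\kappa)|^2\big)$, which does not depend on $\bn$ and has integral $2U$. If $\vartheta$ is the angle between $\bm\kappa$ and $\bn$, then $k_z=\kappa\cos\vartheta-1$ and $k_\perp\le\kappa$. The average of $1/W$ over $\bn$ is therefore at most
\begin{equation}
\frac{\pi\sqrt{(1+\kappa^2)(1+\ell)}}{2\kappa}\quad\text{for }\kappa\ge\tfrac12,\qquad\qquad\frac{2(1+\kappa^2)}{1-\kappa^2}\quad\text{for }\kappa<\tfrac12 .
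\end{equation}
Both expressions are at most $\frac\pi2\sqrt{5(1+\ell)}$. The angular average of $\sum_{m,\gamma}|\cM_m''|^2$ is thus at most $2\pi\sqrt{5(1+\ell)}\,U$.

Finally we use $\omega_mp_m\le1/4$ and the triangle inequality in Eq.~(\ref{rate}):
\begin{equation}
\Gamma\le4\left[3^{-1/2}+(2\pi\sqrt5)^{1/2}\right]^2\sqrt{1+\ell}\;GU\le75\sqrt{1+\ell}\;GU .
\end{equation}
Restoring $\Omega$ and $c$ gives Eq.~(\ref{general}).

\end{document}
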